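\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\IP}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Counting eigenvalues of water waves at shear flows]{Water waves linearized at monotone and non-monotone shear flows: eigenvalue counts and a sharp stability criterion}
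\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of two dimensional water waves of finite depth, with or without surface tension, linearized at a shear flow $U$. The real wave speeds outside the range of $U$ are determined for every $U\in C^2$. Suppose next that the sign of $U''$ depends only on the value of $U$ and that $U'$ and $U''$ have no common zero. This includes all uniformly monotone $C^3$ flows and many non-monotone ones. At each wave number without embedded eigenvalues, we prove that the number of unstable modes is an explicit signed sum of Sturm--Liouville indices. If the inflection points are simple and all critical points are global extrema, the count holds at every wave number. We then obtain a necessary and sufficient condition for spectral stability, valid in particular for every uniformly monotone $C^3$ flow. For such a flow without surface tension the condition is $U'U''\le0$. With surface tension and finitely many inflection values, the stable pairs of gravity and surface tension form a convex set.
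\end{abstract}
\maketitle

\section{Introduction}

Consider a two dimensional inviscid incompressible fluid of unit density filling the region $-h<x_2<\eta(t,x_1)$, where $x_1\in\R$ or $x_1\in\R/L\mathbb Z$. With gravity $g>0$ and surface tension $\sigma\ge0$, the velocity $v$, the pressure $p$ and the surface $\eta$ obey
\be\label{E:Euler}
\begin{cases}
\p_tv+(v\cdot\nabla)v+\nabla p+g\vec e_2=0,\quad \nabla\cdot v=0, & -h<x_2<\eta,\\
\p_t\eta=v_2-v_1\eta_{x_1},\quad p=-\sigma\eta_{x_1x_1}(1+\eta_{x_1}^2)^{-3/2}, & x_2=\eta,\\
v_2=0, & x_2=-h.
\end{cases}
\ee
Every profile $U$ gives a steady shear flow $v=(U(x_2),0)$, $\eta=0$, $p=-gx_2$. Liu and Zeng \cite[Theorem 1.1]{LZ1} found all eigenvalues of the linearization when $\sigma>0$ and neither $U'$ nor $U''$ vanishes. In this paper both may vanish. Our standing hypothesis, with $\sgn0=0$, is
\be\tag{\bf H}
\begin{gathered}
U\in C^2([-h,0])\text{ is $C^3$ near the zeros of }U'',\qquad |U'|+|U''|>0,\\
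\sgn U''(x_2)=\sgn U''(\tilde x_2)\ \text{ whenever }\ U(x_2)=U(\tilde x_2).
\end{gathered}
\ee
We call $U$ \emph{monotone} if $U'\ne0$ on $[-h,0]$. Hypothesis ({\bf H}) holds for every monotone $C^3$ flow, whatever the zero set of $U''$, and for every $C^2$ flow with $U''\ne0$. It also holds for every non-constant $C^3$ solution of $U''=a(x_2)f(U)$ with $a>0$ continuous and $f$ Lipschitz.

\subsection{Linearization}

At the shear flow, \eqref{E:Euler} linearizes to
\be\label{E:LEuler}
\begin{cases}
\p_tv+U\p_{x_1}v+(U'v_2,0)+\nabla p=0,\quad\nabla\cdot v=0, & -h<x_2<0,\\
\p_t\eta+U(0)\p_{x_1}\eta=v_2,\quad p=(g-\sigma\p_{x_1}^2)\eta, & x_2=0,\\
v_2=0, & x_2=-h.
\end{cases}
\ee
From now on we write $x$ for $x_2$. By symmetry it suffices to consider wave numbers $k>0$. Put
\[
K=k^2,\quad G=g+\sigma k^2,\quad U_-=\min U,\quad U_+=\max U,
\]
\[
q_c=\frac{U''}{U-c},\qquad A(c)=(U(0)-c)^2,\qquad B(c)=U'(0)(U(0)-c)+G.
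\]
Solutions with $v_2=e^{ik(x_1-ct)}y(x)$, which belong to the eigenvalue $-ikc$, are given by the Rayleigh problem (see \cite{Yih,LZ1})
\be\label{E:Ray}
y''=(K+q_c)y,\qquad y(-h)=0,\qquad A(c)y'(0)=B(c)y(0).
\ee

\begin{definition}
A number $c\in\C$ is a \emph{mode} if \eqref{E:Ray} has a non-trivial solution $y\in H^2$. It is \emph{singular} if $c\in[U_-,U_+]$ and \emph{unstable} if $\IP c>0$. The flow is \emph{spectrally stable} if it has no unstable mode for any $k>0$.
\end{definition}

When $q_c$ is bounded, let $y_-$ solve the equation in \eqref{E:Ray} with $y_-(-h)=0$ and $y_-'(-h)=1$. The non-singular modes are the zeros of
\[
\BF(k,c)=A(c)y_-'(0)-B(c)y_-(0),
\]
which is holomorphic in $c\notin[U_-,U_+]$. We write $N(k)$ for the number of unstable modes, counted with their orders as zeros of $\BF(k,\cdot)$. By the semicircle theorem \cite{How,Yih}, they lie in the closed disk with diameter $[U_-,U_+]$.

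\subsection{Backgrounds and motivations}

We recall the work closest to ours.

$\bullet$ {\it Fixed channels.} For monotone flows between rigid walls, Rosenbluth and Simon \cite{RS} and Balmforth and Morrison \cite{BM} derived instability criteria by the Nyquist method. For analytic monotone flows with simple inflection points, Hirota, Morrison and Hattori \cite{HMH} identified the number of unstable modes with the positive index of a quadratic form. Lin \cite{Lin} studied flows for which the sign of $U''$ depends only on $U$, and ({\bf H}) is a version of his class $\mathcal F$. He proved $H^2$ bounds for unstable modes approaching the real axis and obtained sufficient conditions for instability. For a class of flows with one inflection value, a Hamiltonian index formula is available; see \cite{LX}.

$\bullet$ {\it Free surfaces.} With a free surface, instability can occur without an inflection point \cite{MSY,YW}. Hur and Lin \cite{HL} adapted Lin's method to gravity waves. Renardy and Renardy \cite{RR} found that the bottom velocity and the extreme values of $U$ can also be limits of unstable wave speeds.

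For monotone flows with $\sigma>0$, Liu and Zeng \cite{LZ1} constructed two branches $c^\pm(k)$ of real modes and obtained the whole eigenvalue distribution when $U''\ne0$. They also proved bifurcation from non-degenerate inflection values, and inviscid damping in the absence of singular modes. Their sequel \cite{LZ2} treats monotone $C^6$ flows with $\sigma=0$ and refines the local bifurcation analysis for $\sigma>0$. It gives the whole distribution for $\sigma=0$ when $U''$ keeps its sign or changes it once non-degenerately. It also shows that, for $\sigma=0$, the flow is stable if $U'U''\le0$, and unstable if it has a non-degenerate interior inflection point or if $\{U'U''>0\}$ accumulates at the bottom or the surface.

$\bullet$ {\it Goals.} The global results of \cite{LZ1,LZ2} come from following individual branches in $k$. This requires non-degenerate bifurcations, and it becomes difficult once several unstable branches can collide. We instead count the unstable modes at a fixed $k$. This allows several inflection values, degenerate ones, and critical points of $U$.

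\subsection{Main results}

For $c\in\R$ let
\be\label{E:D}
D(K,c)=\inf\big\{\CE(\xi)\ \big|\ \xi\in H^1,\ \xi(-h)=0,\ \xi(0)=1\big\},\qquad \CE(\xi)=\int_{-h}^0(U-c)^2(\xi'^2+K\xi^2)\,dx.
\ee
Under ({\bf H}), let $Z=U(\{U''=0\})$ be the compact set of inflection values, and let $\hZ=Z\cup\{U_-,U_+\}$. Define a locally constant sign on $\R\setminus\hZ$ by
\[
s(c)=-1\ \text{ for }c<U_-,\qquad s(U(x))=\sgn U''(x),\qquad s(c)=1\ \text{ for }c>U_+.
\]
If $Z$ is finite, then $s$ changes sign at an odd number of points, which we denote by $z_0<z_1<\dots<z_{2m}$.

For $c$ in $\Omega_\R=Z\cup(\R\setminus[U_-,U_+])$ the potential $q_c$ is real and bounded. Let $\vartheta(x)$ be the continuous argument of $y_-'+iy_-$ with $\vartheta(-h)=0$, that is, the Pr\"ufer angle. Let $\beta\in[0,\pi)$ be the argument of $B+iA$. Set
\be\label{E:Theta}
\Theta(k,c)=\begin{cases}(\vartheta(0)-\beta)/\pi,&c\in\Omega_\R,\\[2pt] \pi^{-1}\arctan\big(G-D(K,c)\big),&c\in\{U_-,U_+\}\setminus Z,\end{cases}
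\qquad n(k,c)=\lceil\Theta(k,c)\rceil.
\ee
In the second case only the sign of $\Theta$ matters. For $c\in Z\setminus\{U(0)\}$, the integer $n(k,c)$ is the number of negative eigenvalues of the self-adjoint operator $-\p_x^2+k^2+q_c$ with the boundary conditions in \eqref{E:Ray}. For $c=U(0)\in Z$ it is that number plus one.

\begin{theorem}\label{T:count}
({\bf Eigenvalues.}) Let $g>0$, $\sigma\ge0$, and let $U\in C^2([-h,0])$ be non-constant.
\begin{enumerate}
\item For each choice of sign, there is exactly one real mode $c^\pm(k)$ with $\pm(c^\pm(k)-U_\pm)>0$ if $G>D(K,U_\pm)$, and there is none otherwise. It is simple and analytic in $k$, and
\[
c^\pm(k)\mp\sqrt{k^{-1}(g+\sigma k^2)\tanh kh}\in[U_-,U_+].
\]
If $\sigma>0$, then $g_\pm=\sup_{K>0}\big(D(K,U_\pm)-\sigma K\big)$ lies in $[0,\infty)$, and
\[
g_\pm=0\iff\sigma\ge\int_{x_\pm}^0(U-U_\pm)^2dx,\qquad\text{where }x_\pm=\max U^{-1}(U_\pm).
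\]
In this case the set $I_\pm$ of those $k$ for which $c^\pm(k)$ does not exist is empty if $g>g_\pm$, a point if $g=g_\pm$, and a compact interval of positive length if $g<g_\pm$.
\item Assume {\rm({\bf H})}.
\begin{enumerate}
\item If $k$ has no singular mode, then
\be\label{E:count}
N(k)=1+\frac12\sum_Js(J)\big(n(k,\sup J)-n(k,\inf J)\big).
\ee
Here $J$ runs over the components of $\R\setminus\hZ$, we set $n(k,\pm\infty)=0$, and only finitely many terms are non-zero. If $\sigma>0$ and $k$ is large, then $c^\pm(k)$ are the only modes.
\item If $Z$ is finite, then only finitely many $k$ have a singular mode. For all other $k$,
\be\label{E:count-2}
N(k)=1-\sum_{j=0}^{2m}(-1)^jn(k,z_j).
\ee
\item Suppose that $U$ is $C^4$ near the zeros of $U''$, that $U'''\ne0$ at these zeros, and that $U$ has no critical value in $(U_-,U_+)$. Then for every $k>0$,
\be\label{E:count-3}
N(k)=1+\sum_{j\text{ odd}}\lceil\Theta(k,z_j)\rceil-\sum_{j\text{ even}}\big(\lfloor\Theta(k,z_j)\rfloor+1\big).
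\ee
\end{enumerate}
\item Assume {\rm({\bf H})}, and let $s$ change sign at an isolated point $c_*$ of $\hZ$. If the step function $n(\cdot,c_*)$ has different one-sided limits at $k_*>0$, then there are unstable modes $c_j\to c_*$ with wave numbers $k_j\to k_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:stab}
({\bf Stability.}) Assume {\rm({\bf H})}, and suppose that $U$ is monotone or that $Z$ is finite.
\begin{enumerate}
\item Let $\sigma>0$. The flow is spectrally stable if and only if, for every $k>0$ and all $a<b$ in $\R\setminus\hZ$ with $s(a)\ne s(b)$, there is $c\in\hZ\cap(a,b)$ with $0\le\Theta(k,c)\le1$.
\item Let $Z$ be finite, so that the condition in (1) reads $0\le\Theta(k,z_j)\le1$ for all $k$ and $j$. Then the set of $(g,\sigma)\in(0,\infty)^2$ for which the flow is spectrally stable is convex. It is empty if $U$ takes some value $z_j\in(U_-,U_+)$ more than once.
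\item Let $\sigma=0$. The flow is spectrally stable if and only if $(U-U(0))U''\ge0$ on $[-h,0]$. For a monotone flow this means $U'U''\le0$.
\end{enumerate}
\end{theorem}

The simplest case of \eqref{E:count-3} extends the eigenvalue distribution in \cite[Theorem 1.1(3)]{LZ1} from monotone $C^5$ flows to all $C^2$ flows with $U''\neq0$. The reflection $(U,c)\mapsto(-U,-\bar c)$ reduces $U''<0$ to $U''>0$.

\begin{corollary}\label{C:convex}
Let $\sigma>0$, $U\in C^2$ and $U''>0$. There is exactly one unstable mode if $k$ is in the interior of $I_-$, and there is none otherwise. This mode, together with the value $U_-$ on $\p I_-$, extends $c^-(k)$ to a continuous function on $(0,\infty)$ which is analytic off $\p I_-$.
\end{corollary}

\begin{remark}
a.) Formula \eqref{E:count-3} decides stability for every period $L$, by taking $k\in\frac{2\pi}L\mathbb N$.\\
b.) Theorem \ref{T:count}(3) needs neither $U'''\ne0$ nor a transversal crossing, both of which are assumed in \cite[Theorem 1.1(4b)]{LZ1}. Theorem \ref{T:stab}(3) closes the gap between the conditions for stability and for instability in \cite{LZ2}.\\
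c.) Outside case (2c) we do not count the unstable modes at wave numbers which carry a singular mode. We also do not address inviscid damping or the finer regularity of the branches proved in \cite{LZ1,LZ2}.
\end{remark}

\subsection{Outline of the proofs}

As in the Nyquist method, we compute the variation of $\arg\BF$ just above the real axis. The function $\BF$ need not have boundary values at critical values of $U$, so we use its boundary values only on $\Omega_\R$.

In Section \ref{S:Ray} we construct two branches $\alpha^\pm$ of $\arg\BF$ by deforming the potential to the constants $\pm i$. The branch $\alpha^\pm$ exists above every interval without modes on which $\pm U''\ge0$. This rests on a variant of the $H^2$ estimate of \cite{Lin,HL}. At an inflection value which is not a mode, both branches exist and equal $\pm\pi n$. In Section \ref{S:ev} we add up these differences to obtain Theorem \ref{T:count}(2) and (3). In Section \ref{S:stab} we remove singular modes by replacing $k^2$ with a nearby holomorphic function of $c$, and we deduce Theorem \ref{T:stab}. Theorem \ref{T:count}(1) is elementary and is proved in Section \ref{S:Pre}.

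{\bf Notation.} We write $c=c_R+ic_I$ and $\C_+=\{c_I>0\}$. We often treat $K>0$ and $G>0$ as independent parameters and write $\Theta(K,G,c)$. For real $c$ we put $w=U-c$, and for $c\in[U_-,U_+]$ we put $x_c=\max U^{-1}(c)$. The set of critical values of $U$ is $E$. Under ({\bf H}), the set $E$ and all level sets of $U$ are finite, and $E\cap Z=\emptyset$.

\section{Preliminaries}\label{S:Pre}

\subsection{A brief study of a sinusoidal flow}

We first illustrate the theorems with $U=\sin(x+h/2)$, where $\pi<h<2\pi$. This flow is not monotone. Between rigid walls it is unstable for $0<K<K_0=1-\pi^2/h^2$; see \cite{Lin}.

Here $(z_0,z_1,z_2)=(-1,0,1)$ and $q_0=-1$. Let
\[
\Gamma(K)=\sin^2(h/2)\,\sqrt{1-K}\cot\big(h\sqrt{1-K}\big)-\tfrac12\sin h.
\]
At $c=0$ the angle $\vartheta(0)$ lies in $(\pi,2\pi)$ for $K<K_0$ and in $(0,\pi)$ for $K>K_0$. Comparing $\cot\vartheta(0)$ with $\cot\beta$, we see from Theorem \ref{T:stab} that, for $\sigma>0$, the flow is spectrally stable exactly when
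\[
G\le\Gamma(K)\ \text{ for }K<K_0,\qquad G\ge\Gamma(K)\ \text{ for }K>K_0,\qquad G\ge D(K,\pm1)\ \text{ for all }K.
\]
The first condition confines $(g,\sigma)$ to a bounded set. We have $\Gamma\ge\Gamma(0)=-\frac12\tan\frac h2$ on $(0,K_0)$ and $\Gamma\le1+hK$ on $(K_0,\infty)$. Also $D(K,\pm1)\le4hK$ by Lemma \ref{L:D} below. Hence $(g,\sigma)=(1,4h)$ is stable when $h$ is close to $\pi$. So a capillary surface can stabilize a flow which is unstable in a channel, and a large increase of either $g$ or $\sigma$ makes it unstable again.

\subsection{Real modes outside the range of $U$}

Where $w\ne0$, the classical substitution $y=w\xi$ turns the equation and the surface condition in \eqref{E:Ray} into
\be\label{E:xi}
(w^2\xi')'=Kw^2\xi,\qquad (w^2\xi')(0)=G\xi(0).
\ee
A non-trivial real solution of the differential equation satisfies
\be\label{E:xi-mono}
(w^2\xi\xi')'=w^2(\xi'^2+K\xi^2)>0.
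\ee
It therefore has at most one zero on each interval where $w\ne0$. Variational formulations of this problem appear in \cite{Mi}. For monotone flows, the concavity in $K$ below and the resulting threshold were found in \cite{LZ1}.

\begin{lemma}\label{L:D}
Let $U\in C^2$ and $c\in\R$.
\begin{enumerate}
\item $D$ is upper semicontinuous in $(K,c)$, and $\min w^2\le D/(k\coth kh)\le\max w^2$. If $c\ne U(0)$, then $D(\cdot,c)$ is strictly concave, strictly increasing and unbounded.
\item Let $c\in[U_-,U_+]$ and $\sigma_c=\int_{x_c}^0w^2dx$. Then $D\le\sigma_cK$, and $D/K\to\sigma_c$ as $K\to0$. In particular $D(K,U(0))=0$.
\item If $\pm(c-U_\pm)>0$, then $y_->0$ on $(-h,0]$, $\BF=y_-(0)(D-G)$, and $\pm\p_cD>0$. Moreover $D(K,c)\to D(K,U_\pm)$ as such $c$ tend to $U_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $D$ is an infimum of functions which are continuous in $(K,c)$, and affine and non-decreasing in $K$. So it is upper semicontinuous, and concave and non-decreasing in $K$. The bounds hold because the infimum with $w^2$ replaced by $1$ is $k\coth kh$.

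Now let $w^2\ge\delta>0$ on $[-\delta,0]$. Then $D\ge\delta k\tanh k\delta$. Suppose that $D$ is affine on $[K_1,K_2]$ with $K_1<K_2$. A minimizing sequence for the midpoint is then minimizing for both $K_1$ and $K_2$. Its weak limit in $H^1(-\delta,0)$, along a subsequence, solves the differential equation in \eqref{E:xi} for both values. So the limit vanishes, which contradicts $\xi(0)=1$. Thus $D$ is strictly concave, and hence strictly increasing.

(2) Take $\xi$ rising linearly from $0$ to $1$ on $[x_c,x_c+\delta]$, or on $[-\delta,0]$ if $x_c=0$, and constant elsewhere. Then $\CE(\xi)\le\sigma_cK+O(\delta)$. Conversely, if $\CE(\xi_K)\le D+K^2$, then $\int w^2\xi_K'^2=O(K)$ as $K\to0$. So $\xi_K\to1$ on $(x_c,0]$, and Fatou's lemma gives $\liminf D/K\ge\sigma_c$.

(3) By \eqref{E:xi-mono}, $y_-$ vanishes only at $-h$. The minimizer $\xi$ in \eqref{E:D} is a multiple of $y_-/w$, so $D=(w^2\xi')(0)=\BF/y_-(0)+G$. In particular $D$ is analytic in $c$. With this $\xi$ fixed, $\CE(\xi)-D$ is a non-negative function of the wave speed which vanishes at $c$. Therefore $\p_cD=-2\int w(\xi'^2+K\xi^2)$. The limit follows from $D(K,c)\ge D(K,U_\pm)$ and upper semicontinuity.
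\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}(1)]
The real non-singular modes are the solutions of $D(K,c)=G$. As $c$ moves from $U_\pm$ to $\pm\infty$, the function $D$ increases from $D(K,U_\pm)$ to $\infty$ with non-zero derivative. This gives existence, uniqueness, simplicity and analyticity. Lemma \ref{L:D}(1) gives the location of $c^\pm$.

Let $\sigma>0$. The function $D(K,U_\pm)-\sigma K$ is concave and tends to $-\infty$ as $K\to\infty$. It starts from $0$ with slope $\sigma_{U_\pm}-\sigma$, and it is strictly concave unless it equals $-\sigma K$. The set $I_\pm$ is where this function is at least $g$. The remaining assertions follow.
\end{proof}

\subsection{Singular modes}

We assume ({\bf H}) in the rest of the paper.

\begin{lemma}\label{L:sing}
Let $c\notin Z\cap(U_-,U_+)$ be a singular mode. Then $x_c<0$, $G=D(K,c)$, and $c\in E\cup\{U_-,U_+\}$. Up to a constant factor the eigenfunction is $w\xi$, where $\xi=0$ on $[-h,x_c)$, and where $\xi\in C^1([x_c,0])$ solves \eqref{E:xi} with $\xi(0)=1$. In particular, all singular modes lie in $\hZ\cup E$.
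\end{lemma}

\begin{proof}
We may take the eigenfunction $y$ real. We claim that it vanishes on $U^{-1}(c)$. If $c\notin Z$, this follows from $q_cy\in L^2$, since $U''\ne0$ on $U^{-1}(c)$. If $c\in Z\cap\{U_\pm\}$, then $U^{-1}(c)\subset\{-h,0\}$, and it follows from the boundary conditions.

Let $I$ be a component of $\{w\ne0\}$ on which $\xi=y/w\not\equiv0$, and let $x_0\in U^{-1}(c)$ be an endpoint of $I$. Since $wy'-w'y$ vanishes at $x_0$,
\be\label{E:princ}
w^2\xi'=wy'-w'y=K\int_{x_0}^xw^2\xi\qquad\text{on }I.
\ee
The function $\xi$ has a fixed sign near $x_0$, so $(x-x_0)\xi\xi'>0$ there. By \eqref{E:xi-mono} this holds on all of $I$. Thus $|\xi|$ increases strictly away from $x_0$. It follows that the other endpoint of $I$ can be neither a point of $U^{-1}(c)$ nor $-h$. Hence $y=0$ on $[-h,x_c]$ and $x_c<0$, and we can normalize $\xi(0)=1$.

Just above $x_c$ the function $|w|$ increases, so \eqref{E:princ} gives $|\xi'|\le K(x-x_c)|\xi|$. Therefore $\xi\in C^1([x_c,0])$ and $\xi(x_c)\ne0$. If $x_c>-h$, then $0=y'(x_c)=U'(x_c)\xi(x_c)$, so $c\in E$. If $x_c=-h$, then $c$ is an extreme value.

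Finally, $\int_{x_c}^0w^2(\xi'\zeta'+K\xi\zeta)=G$ for every $\zeta\in H^1(x_c,0)$ with $\zeta(0)=1$, including $\zeta=\xi$. The Cauchy--Schwarz inequality gives $D\ge G$. Cutting $\xi$ off linearly on $[x_c,x_c+\delta]$ and letting $\delta\to0$ gives $D\le G$.
\end{proof}

\section{Analysis of the Rayleigh equation}\label{S:Ray}

For a complex potential $V\in L^1(-h,0)$, let $y_V$ solve $y''=Vy$ with $y(-h)=0$ and $y'(-h)=1$. Put
\[
W(c,G,V)=A(c)y_V'(0)-B(c)y_V(0),\qquad\text{so that}\qquad \BF=W(c,G,K+q_c).
\]
Note that $A$ and $B$ are real polynomials in $c$ with no common zero. Let $\Omega=\C_+\cup\Omega_\R$.

\subsection{The equation near inflection values}

\begin{lemma}\label{L:cont}
\begin{enumerate}
\item On $\Omega_\R$, the map $c\mapsto q_c$ is locally bounded in $L^\infty$ and continuous in $L^1$.
\item With $V=\lambda+\theta q_c$, the map $(c,\lambda,\theta)\mapsto(y_V,y_V'(0))\in H^1\times\C$ is continuous on $\Omega\times\C\times[0,1]$.
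\end{enumerate}
\end{lemma}

\begin{proof}
Only points $c_*\in Z$ need an argument. Each $x_*\in U^{-1}(c_*)$ has a closed interval neighborhood $I$ in $[-h,0]$ on which $U\in C^3$ and $U'\ne0$.

(1) Let $c\in\Omega_\R$ be near $c_*$, and let $\tilde x$ minimize $|U-c|$ on $I$. Either $U(\tilde x)=c$, in which case $c\in Z$, or $\tilde x=x_*\in\{-h,0\}$. In both cases $U''(\tilde x)=0$. So $|U''|\le C|x-\tilde x|\le C'|U-c|$ on $I$. Continuity in $L^1$ follows by dominated convergence.

(2) Let $\chi$ be a smooth cut-off supported in these intervals and equal to $1$ near $U^{-1}(c_*)$. Put $f=\chi U''/U'\in C^1$ and $\ell_c=\log(U-c)$, with imaginary part in $[-\pi,0]$. For $c\in\Omega$ the function $f$ vanishes on $U^{-1}(c)$, and
\[
Q_c(x):=\int_{-h}^xq_c=\big[f\ell_c\big]_{-h}^x-\int_{-h}^xf'\ell_c+\int_{-h}^x(1-\chi)q_c.
\]
As $c\to c_*$ we have $\ell_c\to\ell_{c_*}$ in $L^2(\operatorname{supp}\chi)$. At each of $x=-h$ and $x=0$, either $U\ne c_*$ or $f=0$. Hence $Q_c\to Q_{c_*}$ in $L^2$ and $Q_c(0)\to Q_{c_*}(0)$. The functions $y=y_V$ and $u=y'-\theta Q_cy$ solve
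\[
y'=\theta Q_cy+u,\qquad u'=(\lambda-\theta^2Q_c^2)y-\theta Q_cu,\qquad (y,u)(-h)=(0,1).
\]
The coefficients converge in $L^1$, so $(y,u)$ converges uniformly by Gronwall's inequality. This proves (2).
\end{proof}

We use the standard comparison properties of the Pr\"ufer angle \cite[Chapter 8]{CL}. In particular, $\vartheta$ crosses multiples of $\pi$ only upwards, and $\vartheta(0)$ is positive and strictly decreasing in $K$. For $c\in\Omega_\R$,
\be\label{E:F-Theta}
\BF=-|B+iA|\,|y_-'(0)+iy_-(0)|\sin\pi\Theta.
\ee
So $c\in\Omega_\R$ is a mode exactly when $\Theta\in\mathbb Z$. Together with Lemma \ref{L:sing}, this shows that $\Theta\in\mathbb Z$ at every singular mode in $\hZ$.

\begin{lemma}\label{L:Theta}
\begin{enumerate}
\item $\Theta(K,G,c)$ is continuous on $(0,\infty)^2\times\Omega_\R$ and on $(0,\infty)^2\times\hZ$, and it is non-decreasing in $G$. It is strictly decreasing in $K$, except when $c=U(0)\notin Z$, where $0<\Theta<1$.
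\item If $c\notin(U_-,U_+)$, then $|\Theta|<1$ and $\sgn\Theta=\sgn(G-D)$. If $U$ is monotone, then $-1<\Theta<2$ on $\hZ$.
\item If $\sigma>0$, then $0<\Theta(k,\cdot)<1$ on $\hZ$ for large $k$. If $\sigma=0$, then on each compact subset of $\hZ\setminus\{U(0)\}$ we have $-1<\Theta(k,\cdot)<0$ for large $k$.
\item For each $c\in\hZ$, we have $\Theta(k,c)\in\mathbb Z$ for only finitely many $k>0$.
\item For each $c\in\hZ$, we have $\Theta(k,c)>0$ for small $k$. If $c\in Z\cap(U_-,U_+)$ is taken more than once, then $\Theta(k,c)>1$ for small $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Lemmas \ref{L:D} and \ref{L:cont}(1). Indeed, $\beta$ is continuous and non-increasing in $G$, and the points of $\hZ\setminus Z$ are isolated in $\hZ$.

(2) For $c\notin[U_-,U_+]$, Lemma \ref{L:D}(3) gives $\vartheta(0)<\pi$ and $\BF=y_-(0)(D-G)$. The first claim then follows from \eqref{E:F-Theta}. At $c=U_\pm\in Z$, passing to the limit gives the same identity, and $\vartheta(0)\le\pi$ for all $K>0$. Strict monotonicity in $K$ makes this inequality strict. At $c=U_\pm\notin Z$ the claim holds by definition.

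For $c\in Z$, the function $w$ solves the equation with $K=0$. By Sturm comparison it vanishes strictly between any two zeros of $y_-$. If $U$ is monotone, then $y_-$ has at most one zero in $(-h,0]$, and so $0<\vartheta(0)<2\pi$.

(3) The potentials $q_c$, $c\in Z$, are uniformly bounded. Comparison with constant potentials gives $k\vartheta(0)\to1$ uniformly on $Z$. If $\sigma>0$, then $\beta=O(k^{-2})$. If $\sigma=0$, then $\beta$ is independent of $k$ and vanishes only at $c=U(0)$. On $\hZ\setminus Z$ use Lemma \ref{L:D}(1).

(4) For $c\in Z$, the function $\BF(\cdot,c)$ is entire. By the proof of (3) it has no large positive zeros. For $c\notin Z$, Lemma \ref{L:D} shows that $D(k^2,c)=g+\sigma k^2$ has at most two positive solutions.

(5) For $c=U_\pm$ use (2) and Lemma \ref{L:D}(2). Otherwise $\Theta(\cdot,c)$ is continuous up to $k=0$, and we work at $k=0$. Let $w$ have $r\ge1$ zeros in $[-h,0)$. Let $\vartheta_w$ be the Pr\"ufer angle of $w$ or $-w$, chosen so that $\vartheta_w(-h)\in(-\pi,0]$. Then $\vartheta\ge\vartheta_w$, with strict inequality unless $w(-h)=0$. Moreover $\vartheta_w(0)=(r-1)\pi+\gamma$ with $\gamma\in(0,\pi]$.

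If $w(0)\ne0$, then $\cot\beta=\cot\gamma+g/w(0)^2$, so $\beta<\gamma$. If $w(0)=0$, then $\beta=0$ and $\gamma=\pi$. In both cases $\Theta>r-1$. It remains to treat $r=1$ and $w(0)=0$. Since $w$ has an interior zero, we then have $w(-h)\ne0$, and so $\Theta>1$.
\end{proof}

\subsection{A compactness estimate}

We call $\tau\in\{1,-1\}$ \emph{compatible} with $c_*\in\R$ if $\tau U''\ge0$ on $\{|U-c_*|<\delta\}$ for some $\delta>0$. For instance, $s(c_*)$ is compatible with each $c_*\notin\hZ$. The next lemma adapts an estimate of \cite{Lin,HL}. It allows $c_*$ to be a critical value.

\begin{lemma}\label{L:compact}
Let $\tau$ be compatible with $c_*$. Let $c_j\in\C_+$ and $\tilde c_j\in\C$ tend to $c_*$, and let $\lambda_j\to\lambda$, $G_j\to G>0$ and $[0,1]\ni\theta_j\to\theta$. Assume that $|\IP\tilde c_j|\le\IP c_j$ and $\tau\IP\lambda_j\ge-\IP c_j$. Suppose that $\|y_j\|_{C^1}=1$ and, with $G_j$ in place of $G$,
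\[
y_j''=(\lambda_j+\theta_jq_{c_j})y_j,\qquad y_j(-h)=0,\qquad A(\tilde c_j)y_j'(0)=B(\tilde c_j)y_j(0).
\]
Then
\be\label{E:weighted}
\theta_j\int_{-h}^0\frac{|U''||y_j|^2}{|U-c_j|^2}\,dx\le C,
\ee
and $\lambda$ is real. A subsequence of $y_j$ converges in $C^1$ to a non-zero $y\in H^2$ which solves $y''=(\lambda+\theta q_{c_*})y$ a.e.\ and satisfies the boundary conditions of \eqref{E:Ray} at $c_*$.
\end{lemma}

\begin{proof}
We have $(y_j(0),y_j'(0))=\zeta_j(A(\tilde c_j),B(\tilde c_j))$ with $\zeta_j$ bounded. Therefore
\[
\IP\lambda_j\int|y_j|^2+\theta_j\IP c_j\int\frac{U''|y_j|^2}{|U-c_j|^2}=\IP(y_j'\bar y_j)(0)=O(\IP c_j).
\]
Multiply this by $\tau/\IP c_j$. The first term is then bounded below. For large $j$, the part of the second integral over $\{|U-c_*|\ge\delta\}$ is bounded, and elsewhere $\tau U''=|U''|$. This gives \eqref{E:weighted}.

It follows that $\theta_jq_{c_j}y_j$ is bounded in $L^2$, so $y_j$ is bounded in $H^2$. A subsequence converges weakly in $H^2$ and strongly in $C^1$. The limit satisfies the boundary conditions, and it satisfies the equation off the finite set $U^{-1}(c_*)$. Integrating $\IP(y''\bar y)=\IP\lambda\,|y|^2$ and using the real boundary conditions gives $\IP\lambda=0$.
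\end{proof}

\subsection{Two branches of the argument of $\BF$}

For real $c$ and real $V\in L^1$, define $\Theta$ by the first line of \eqref{E:Theta}, with $y_V$ in place of $y_-$.

\begin{lemma}\label{L:arg}
Let $\tau=\pm1$. On the set of $(c,G,V)\in\R\times(0,\infty)\times L^1$ with $\tau\IP V\ge0$ and $W\ne0$, the function $W$ has a continuous argument $\mathfrak a^\tau$ which equals $\tau\pi\lceil\Theta\rceil$ when $V$ is real. Moreover, $W\ne0$ whenever $c\in\R$ and $\tau\IP V>0$.
\end{lemma}

\begin{proof}
By conjugation we may take $\tau=1$. For $y=y_V$ we have $\IP(y'\bar y)=\int_{-h}^x\IP V\,|y|^2\ge0$. If $W=0$, this quantity vanishes at $x=0$, which proves the last claim.

Put $u_\pm=y'\pm iy$. Then $|u_+|^2-|u_-|^2=4\IP(y'\bar y)\ge0$, so $u_+$ never vanishes. Let $\vartheta$ be its continuous argument with $\vartheta(-h)=0$. A direct calculation gives
\[
W=\frac i2|B+iA|\,e^{-i\beta}u_+(0)\Big(1-e^{2i\beta}\frac{u_-(0)}{u_+(0)}\Big).
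\]
If $W\ne0$, the last factor lies in $\{|z-1|\le1\}\setminus\{0\}$, where the principal argument is continuous. Define
\[
\mathfrak a^+=\frac\pi2-\beta+\vartheta(0)+\Arg\Big(1-e^{2i\beta}\frac{u_-(0)}{u_+(0)}\Big).
\]
For real $V$ the last term is $\Arg(1-e^{-2\pi i\Theta})=\frac\pi2-\pi(\Theta-\lfloor\Theta\rfloor)$. Hence $\mathfrak a^+=\pi\lceil\Theta\rceil$.
\end{proof}

We now replace $K$ by a complex parameter $\mu$. For $(c,\mu,G)\in\Omega\times\C\times(0,\infty)$ and $0\le t\le1$, let
\[
H^\tau(t)=W\big(c-itc_I,\ G,\ (1-t)(\mu+q_c)+i\tau t\big).
\]
By Lemma \ref{L:cont} this is continuous in all variables. Let $\CD^\tau$ be the relatively open set of $(c,\mu,G)$ for which $H^\tau$ has no zero in $[0,1]$. On $\CD^\tau$, continue the argument $\mathfrak a^\tau(c_R,G,i\tau)$ of $H^\tau(1)$ back to $t=0$. The result $\alpha^\tau(c,\mu,G)$ is a continuous argument of $W(c,G,\mu+q_c)$ on $\CD^\tau$.

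\begin{proposition}\label{P:branch}
Let $p_*=(c_*,\mu_*,G_*)$ with $c_*\in\R$.
\begin{enumerate}
\item If $c_*\in\Omega_\R$, $\mu_*>0$ and $\Theta(\mu_*,G_*,c_*)\notin\mathbb Z$, then $p_*\in\CD^+\cap\CD^-$ and $\alpha^\pm(p_*)=\pm\pi\lceil\Theta(\mu_*,G_*,c_*)\rceil$.
\item Let $\tau$ be compatible with $c_*$. Suppose either that $\tau\IP\mu_*>0$, or that $\mu_*>0$ and $c_*$ is not a mode for $(K,G)=(\mu_*,G_*)$. Then $\CD^\tau$ contains all $(c,\mu,G)$ near $p_*$ with $c_I>0$ and $\tau\IP\mu\ge-c_I$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), the whole homotopy stays in the domain of $\mathfrak a^\tau$, so Lemma \ref{L:arg} applies.

If (2) fails, there are points $(c_j,\mu_j,G_j)\to p_*$ of the stated kind and $t_j\to t$ with $H^\tau(t_j)=0$. Apply Lemma \ref{L:compact} with $\lambda_j=(1-t_j)\mu_j+i\tau t_j$ and $\theta_j=1-t_j$. It gives $(1-t)\tau\IP\mu_*+t=0$. So $t=0$ and $\mu_*$ is real. The limit $y$ then shows that $c_*$ is a mode, which is a contradiction.
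\end{proof}

\section{Eigenvalues of the linearization at shear flows}\label{S:ev}

\subsection{A local index}

Let $\mu(c)$ be continuous on $\overline{\C_+}$ and holomorphic on $\C_+$. Write $\BF_\mu(c)=W(c,G,\mu(c)+q_c)$ and $\alpha^\tau(c)=\alpha^\tau(c,\mu(c),G)$. Unless stated otherwise $\mu\equiv K$, so that $\BF_\mu=\BF$.

Let $a<b$ lie in $\R\setminus\hZ$. Call $\ep>0$ \emph{admissible} if $\BF_\mu\ne0$ on $[a,b]+i\ep$, and if $\alpha^{s(a)}$ and $\alpha^{s(b)}$ are defined on $a+i(0,\ep]$ and $b+i(0,\ep]$ respectively. Let $\Delta_\ep$ be the increment of $\arg\BF_\mu$ along $[a,b]+i\ep$, and put
\[
\nu_\ep(a,b)=\frac1{2\pi}\Big(\Delta_\ep-\alpha^{s(b)}(b+i\ep)+\alpha^{s(a)}(a+i\ep)\Big)\in\mathbb Z.
\]
This index is additive under subdivision of $[a,b]$. For fixed $\ep$, it is unchanged by small perturbations of $(\mu,G)$. If $\mu\equiv K$ and $a,b$ are not modes, then Proposition \ref{P:branch}(2) gives the condition on the vertical segments for small $\ep$, locally uniformly in $(K,G)$. In that case all but countably many small $\ep$ are admissible. We shall use three further properties.

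(P1) If $\ep'<\ep$ are admissible, then $\nu_{\ep'}-\nu_\ep$ is the number of zeros of $\BF_\mu$ in $(a,b)+i(\ep',\ep)$. This is the argument principle.

(P2) Let $(K,G)$ range over a compact connected set on which $a$ and $b$ are never modes. Suppose that, for some $\rho>0$, the set $[a,b]+i(0,\rho)$ never contains a mode. Then $\nu_\ep(a,b)$ has the same value for all these parameters and all small $\ep$. This follows from (P1) and the preceding remarks.

(P3) For large $R$ and small admissible $\ep$, the number of modes with $c_I>\ep$ is $1+\nu_\ep(-R,R)$. Indeed, $\BF/c^2\to\cosh kh$ as $|c|\to\infty$. So $\arg\BF$ increases by $2\pi$ along the upper three sides of $[-R,R]+i[0,R]$. Also $\alpha^\pm(\pm R)=0$ by Lemma \ref{L:Theta}(2) and Proposition \ref{P:branch}(1). Now apply the argument principle on $[-R,R]+i[\ep,R]$.

For a compact set $P\subset(a,b)$, a locally constant $\tau:[a,b]\setminus P\to\{\pm1\}$ and a locally constant $n:P\to\mathbb Z$, define
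\[
\iota(P,\tau,n)=\frac12\sum_J\tau(J)\big(n(\sup J)-n(\inf J)\big).
\]
Here $J$ runs over the components of $[a,b]\setminus P$, and $n(a)$ and $n(b)$ are read as $0$. Since $n$ is uniformly continuous, only finitely many terms are non-zero.

\begin{lemma}\label{L:index}
Let $P\subset(a,b)\cap\Omega_\R$ and $\tau$ be as above, with $\tau=s$ at $a$ and $b$. Assume the following.
\begin{enumerate}
\item[(i)] At each $c\in P$, $\mu(c)>0$ and $\Theta(\mu(c),G,c)\notin\mathbb Z$.
\item[(ii)] At each $c\in[a,b]\setminus P$, the sign $\tau(c)$ is compatible with $c$. Moreover, either $\tau(c)\IP\mu(c)>0$, or $\mu\equiv K$ and $c$ is not a mode.
\end{enumerate}
Then all small $\ep$ are admissible, and $\nu_\ep(a,b)=\iota(P,\tau,n)$ with $n(c)=\lceil\Theta(\mu(c),G,c)\rceil$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:branch} and compactness, there is $\ep_0>0$ such that $\BF_\mu$ has no zero on $P\cup([a,b]+i(0,\ep_0])$. This set is star-shaped, so $\BF_\mu$ has a continuous argument $\alpha$ on it.

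In the same way, for each $J$ there is $\ep_J\in(0,\ep_0]$ such that $\alpha^{\tau(J)}$ is defined on the connected set $(\bar J\cap P)\cup(\bar J+i(0,\ep_J])$. On this set $\alpha-\alpha^{\tau(J)}$ is a constant $2\pi m_J$. By Proposition \ref{P:branch}(1),
\be\label{E:glue}
\alpha(c)=2\pi m_J+\pi\tau(J)n(c)\qquad\text{for }c\in\bar J\cap P.
\ee
Let $J_a$ and $J_b$ be the components containing $a$ and $b$. For small $\ep$ we have $\nu_\ep=m_{J_b}-m_{J_a}$. This settles the case $P=\emptyset$.

Otherwise, note that $\BF_\mu$ is real on $P$, so $\alpha$ is locally constant on the compact set $P$. Hence $\alpha(\max P)-\alpha(\min P)$ is the sum of $\alpha(\sup J)-\alpha(\inf J)$ over all $J\ne J_a,J_b$. Substituting \eqref{E:glue} gives the formula.
\end{proof}

We shall produce $P$ and $\tau$ as follows. Call a compact set $S\subset\hZ\cap(a,b)$ \emph{separating} if $s$ is constant on $J\setminus\hZ$ for each component $J$ of $[a,b]\setminus S$. Extend $s$ to a sign $\tau$ which is constant on each such $J$. A point of $S\setminus Z$ is $U_-$ or $U_+$, and it is isolated in $\hZ$. Move each such point slightly outside $[U_-,U_+]$, keeping the value of $\tau$ on each of the two adjacent components. The resulting set $P$ lies in $\Omega_\R$. Since $U''=0$ on $U^{-1}(Z)$, the sign $\tau(c)$ is compatible with every $c\in[a,b]\setminus P$. We call $(P,\tau)$ a \emph{shift} of $S$.

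\begin{proposition}\label{P:index}
Suppose that $a,b\notin\hZ$ are not modes and that $[a,b]$ contains no singular mode. Then for all small $\ep$,
\[
\nu_\ep(a,b)=\iota\big(\hZ\cap(a,b),\,s,\,n(k,\cdot)\big).
\]
In particular, if $n(k,\cdot)\equiv l$ on $\hZ\cap(a,b)$, then $\nu_\ep(a,b)=\frac l2(s(a)-s(b))$.
\end{proposition}

\begin{proof}
If $[a,b]$ contains no mode, apply Lemma \ref{L:index} to a small shift of $\hZ\cap(a,b)$. By Lemmas \ref{L:D}(3) and \ref{L:Theta}(2), such a shift does not change the values of $n$.

Both sides are additive, so it remains to treat a short interval $[a,b]$ around $c^\pm(k)$. This zero is simple, so $\Delta_\ep\to-\pi$. By Lemma \ref{L:Theta}(2) we also have $\alpha^\pm(b)-\alpha^\pm(a)=\pm\pi(n(k,b)-n(k,a))=-\pi$. Hence $\nu_\ep(a,b)=0$, as required.
\end{proof}

\subsection{Eigenvalue count and bifurcation}

\begin{proof}[Proof of Theorem \ref{T:count}(2a), (2b) and (3)]
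Formula \eqref{E:count} is Proposition \ref{P:index} on $[-R,R]$ combined with (P3). If $\sigma>0$ and $k$ is large, then $0<\Theta<1$ on $\hZ$ and $G>D(K,\cdot)$ on $[U_-,U_+]$. So there is no singular mode, $n\equiv1$ on $\hZ$, and $N(k)=0$.

If $Z$ is finite, the singular modes lie in the finite set $\hZ\cup E$. By Lemmas \ref{L:Theta}(4), \ref{L:sing} and \ref{L:D}(1), each of these values is a mode for only finitely many $k$. Collecting terms in \eqref{E:count} gives \eqref{E:count-2}.

For (3), choose $a<c_*<b$ arbitrarily close to $c_*$, such that $[a,b]\cap(\hZ\cup E)=\{c_*\}$ and $a,b$ are not modes for $k$ near $k_*$. For $k\ne k_*$ near $k_*$, Proposition \ref{P:index} gives $\nu_\ep(a,b)=\frac12(s(a)-s(b))n(k,c_*)$ for small $\ep$. This value differs on the two sides of $k_*$. By (P2), for every small $\rho>0$ there is a mode in $[a,b]+i(0,\rho)$ with $|k-k_*|\le\rho$.
\end{proof}

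\subsection{Wave numbers with singular modes}

Under the hypotheses of Theorem \ref{T:count}(2c), the set $Z$ is finite and all singular modes lie in $\hZ$. For each point of $\hZ$ we find a direction in which $K$ can move without creating unstable modes nearby. At inflection values we use the perturbation identity of Tollmien and Lin; see \cite{Lin}. At extreme values we use a Krein signature argument.

\begin{lemma}\label{L:side}
Assume the hypotheses of Theorem \ref{T:count}(2c), and fix $K,G>0$ and $c_*\in\hZ$. Let $\kappa=1$ if $s$ passes from $1$ to $-1$ at $c_*$, and $\kappa=-1$ otherwise. Then there is no sequence of unstable modes $c_j\to c_*$ for parameters $(K_j,G)$ with $K_j\to K$ and $\kappa(K_j-K)>0$.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence, with eigenfunctions $y_j$. Let $w=U-c_*$.

{\it Case 1: $U_-<c_*<U_+$.} Normalize $y_j'(-h)=1$. By Lemma \ref{L:cont}, $(y_j,y_j'(0))\to(y,y'(0))$ in $H^1\times\C$, where $y$ is a real eigenfunction for $(K,c_*)$. Write $q=q_{c_*}$. Green's identity gives
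\be\label{E:Green}
(K_j-K)\int y_jy=-(c_j-c_*)L_j,\qquad L_j=\int\frac{q\,y_jy}{U-c_j}-\frac{(y_j'y-y_jy')(0)}{c_j-c_*}.
\ee
We have $(y_j(0),y_j'(0))=\zeta_j(A(c_j),B(c_j))$, where $\zeta_j$ has a real limit. So the last quotient has a real limit.

Near $U^{-1}(c_*)$ the function $q$ is $C^1$, so $qy_jy\to qy^2$ in $C^{1/2}$ there. If $-h$ or $0$ belongs to $U^{-1}(c_*)$, these functions vanish at that point, since $y$ does. The Plemelj formula for H\"older densities now gives $L_j\to L$, with
\[
\IP L=\pi\sum_{x\in(-h,0),\ U(x)=c_*}\frac{q(x)y(x)^2}{|U'(x)|}.
\]
At these points $q=U'''/U'$ is non-zero and has the sign $-\kappa$. At the lowest of them $y\ne0$, by Sturm comparison with $w$. Thus $\kappa\IP L<0$. By \eqref{E:Green},
\[
c_j-c_*=-(K_j-K)\big(\|y\|_{L^2}^2/L+o(1)\big).
\]
This gives $\IP c_j<0$ for large $j$, a contradiction.

{\it Case 2: $c_*=U_\pm$.} By reflection we may take $c_*=U_-$. Here $\kappa=-1$, so $K_j<K$. Since $Z$ is finite, some sign is compatible with $c_*$. By Lemma \ref{L:compact}, $c_*$ is a singular mode. Let $w\xi$ be its eigenfunction from Lemma \ref{L:sing}, and put $x_*=x_{c_*}<0$. Pass to a subsequence and normalize $\xi_j=y_j/(U-c_j)$ by $\xi_j(0)=1$. Then $\xi_j\to\xi$ a.e., and $\int|U''||\xi_j|^2\le C$ by \eqref{E:weighted}.

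Since $G=D(K,U_-)>D(K_j,U_-)$, there is also a real mode $\tilde c_j<U_-$ for $(K_j,G)$. By Lemma \ref{L:D}, $\tilde c_j\to U_-$. Write its eigenfunction as $(U-\tilde c_j)\tilde\xi_j$ with $\tilde\xi_j(0)=1$. By \eqref{E:xi-mono}, $0\le\tilde\xi_j\le1$. By continuous dependence on the data at $x=0$, $\tilde\xi_j\to\xi$ on $(x_*,0]$. Green's identity for the two eigenfunctions reads
\[
\int U''\xi_j\tilde\xi_j=\frac{(B/A)(c_j)-(B/A)(\tilde c_j)}{c_j-\tilde c_j}\,(U(0)-c_j)(U(0)-\tilde c_j).
\]
The integrand is bounded in $L^2$ and converges a.e. Therefore
\be\label{E:Krein}
\int_{x_*}^0U''\xi^2=U'(0)+\frac{2G}{w(0)}.
\ee
On the other hand, \eqref{E:xi} gives $(w'\xi^2+2w\xi\xi')'=U''\xi^2+2w(\xi'^2+K\xi^2)$. Integrating,
\[
U'(0)+\frac{2G}{w(0)}-\int_{x_*}^0U''\xi^2=U'(x_*)\xi(x_*)^2+2\int_{x_*}^0w(\xi'^2+K\xi^2).
\]
The right side is positive, since $U'(x_*)\ge0$ and $w>0$ on $(x_*,0]$. This contradicts \eqref{E:Krein}.
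\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}(2c)]
Cut $[-R,R]$, at points outside $\hZ$ which are not modes, into intervals $[a,b]$ each containing exactly one point $c_*\in\hZ$. There is $\rho>0$ such that $[a,b]+i(0,\rho)$ contains no mode for $(K',G)$ with $0<\kappa(K'-K)<\rho$. Near $c_*$ this is Lemma \ref{L:side}. Near the other points of $[a,b]$ it follows from Proposition \ref{P:branch}(2) or from the semicircle theorem. By Hurwitz's theorem the same holds for $K'=K$, after decreasing $\rho$.

By Lemma \ref{L:Theta}(1), $c_*$ is not a mode for $K'\neq K$ close to $K$. So (P2) and Proposition \ref{P:index} give
\[
\nu_\ep(a,b)=\tfrac12\big(s(a)-s(b)\big)\lim_{\delta\to0+}\lceil\Theta(K+\kappa\delta,G,c_*)\rceil.
\]
The limit is $\lceil\Theta(k,c_*)\rceil$ if $\kappa=1$, and $\lfloor\Theta(k,c_*)\rfloor+1$ if $\kappa=-1$. Summing over the intervals and using (P3) gives \eqref{E:count-3}.
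\end{proof}

\begin{proof}[Proof of Corollary \ref{C:convex}]
Here $Z=\emptyset$, $E\subset\{U_-\}$, $m=0$ and $z_0=U_-$. By \eqref{E:count-3}, $N(k)=1$ if $G<D(K,U_-)$, and $N(k)=0$ otherwise. By strict concavity, the first case is the interior of $I_-$. The unstable mode is simple, hence analytic in $k$.

Let $k$ tend to an endpoint of $I_-$ from inside. The limit set of the unstable mode is compact and connected. It is real, because $N=0$ at the endpoint. By Lemmas \ref{L:compact} and \ref{L:sing} it lies in $\{U_-,U_+\}$, and by Theorem \ref{T:count}(3) it contains $U_-$. So it equals $\{U_-\}$. As $k$ tends to $\p I_-$ from outside, $c^-(k)$ also tends to $U_-$, because any other limit point would be a mode below $U_-$.
\end{proof}

\section{Spectral stability}\label{S:stab}

\subsection{An upper bound in the presence of singular modes}

If $Z$ is infinite, singular modes can persist on open sets of wave numbers. The following bound allows them.

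\begin{proposition}\label{P:upper}
Let $a,b\notin\hZ$ not be modes, and let $S\subset\hZ\cap(a,b)$ be separating. Suppose that $l-1\le\Theta(k,\cdot)\le l$ on $S$ for some integer $l\ge1$. Then $\nu_\ep(a,b)\le\frac l2(s(a)-s(b))$ for all small admissible $\ep$.
\end{proposition}

\begin{proof}
Fix an admissible $\ep$ so small that the two vertical segments lie in the neighborhoods given by Proposition \ref{P:branch}(2) at $a$ and $b$.

The sets $S\cap\{\Theta=l-1\}$ and $S\cap\{\Theta=l\}$ are compact and disjoint. Choose a real polynomial $\psi$ which is negative on the first and positive on the second. By Lemma \ref{L:Theta}(1) and compactness, for small $\delta>0$ and all $c\in S$,
\be\label{E:strict}
l-1<\Theta(K+\delta\psi(c),G,c)<l.
\ee
If $S\setminus Z\ne\emptyset$, then $l=1$, and at the points of $S\setminus Z$ this says that $G>D(K+\delta\psi(c),c)$. By upper semicontinuity of $D$ and Lemma \ref{L:Theta}(2), \eqref{E:strict} therefore holds on $P$ for a sufficiently small shift $(P,\tau)$ of $S$.

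Let $\varphi$ be a real Lipschitz function with compact support which equals $\tau\min\{1,\operatorname{dist}(\cdot,P)\}$ on $[a,b]$. Put
\[
\phi(c)=\frac1\pi\int_\R\frac{\varphi(u)}{u-c}\,du,\qquad \mu=K+\delta\psi+\delta'\phi.
\]
By the Plemelj formula, $\phi$ extends continuously to $\overline{\C_+}$, with $\IP\phi=\varphi$ on $\R$. So $\mu$ is real on $P$, and $\tau\IP\mu>0$ on $[a,b]\setminus P$ when $\delta'>0$. For small $\delta'$, Lemma \ref{L:index} applies with $n\equiv l$. Writing $\tilde\nu$ for the index of $\BF_\mu$, we get $\tilde\nu_{\ep'}=\frac l2(s(a)-s(b))$ for all small $\ep'$.

On the two vertical segments we have $|\IP\psi|\le Cc_I$. There $\tau\IP\phi$ is bounded, and it is positive for small $c_I$. Take $\delta$ small and then $\delta'$ small. Then $\tau\IP\mu\ge-c_I$ on these segments, and $\mu$ is uniformly close to $K$ on $[a,b]+i[0,\ep]$. So $\ep$ is admissible for $\mu$ and $\tilde\nu_\ep=\nu_\ep$. Finally, $\tilde\nu_\ep\le\tilde\nu_{\ep'}$ by (P1).
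\end{proof}

\subsection{The stability criterion}

\begin{proof}[Proof of Theorem \ref{T:stab}(1) and (2)]
Suppose that the condition in (1) holds. For each $k$, the set $S=\{c\in\hZ\mid 0\le\Theta(k,c)\le1\}$ is separating in $[-R,R]$. Proposition \ref{P:upper} gives $\nu_\ep(-R,R)\le-1$, so $N(k)=0$ by (P3).

Conversely, suppose that the condition fails for some $k_1$, $a$ and $b$. We first arrange, keeping $s(a)\ne s(b)$, that $a,b\notin\hZ\cup E$, that $[a,b]$ contains no singular mode for $k_1$, and that $n(k_1,\cdot)$ is a constant $l\ne1$ on $\hZ\cap(a,b)$.

If $Z$ is finite, then some $z_j\in(a,b)$ has $\Theta(k_1,z_j)\notin[0,1]$. Shrink $[a,b]$ around $z_j$, and move $k_1$ slightly using Lemma \ref{L:Theta}(4).

If $U$ is monotone, then $E=\emptyset$. By Lemma \ref{L:Theta}(2), $\Theta(k_1,\cdot)$ takes values in $(-1,0)\cup(1,2)$ on $\hZ\cap[a,b]$. So $[a,b]$ contains no singular mode, and $\hZ\cap[a,b]$ is the disjoint union of the compact sets $\{n=0\}$ and $\{n=2\}$. Only finitely many complementary intervals join one of these sets to the other. Cut $[a,b]$ at a point of each of them. Then $n$ is constant on each piece, and one of the pieces has opposite values of $s$ at its ends. Keep that piece.

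Now choose $k_2>k_1$ so large that there is no singular mode and $n(k_2,\cdot)\equiv1$ on $\hZ$. Replace $a$ by $-R$ if $a<U_-$, and $b$ by $R$ if $b>U_+$. For large $R$, neither $a$ nor $b$ is a mode for any $k\in[k_1,k_2]$. By Proposition \ref{P:index}, the index is $\frac l2(s(a)-s(b))$ at $k_1$ and $\frac12(s(a)-s(b))$ at $k_2$. These values differ, so (P2) gives an unstable mode for some $k\in[k_1,k_2]$. This proves (1).

For (2), recall that $\Theta$ is monotone in $G$. So, for fixed $k$ and $j$, the condition $0\le\Theta(k,z_j)\le1$ confines $g+\sigma k^2$ to an interval. The stable set is therefore an intersection of convex sets. The last assertion follows from Lemma \ref{L:Theta}(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stab}(3)]
Suppose that $(U-U(0))U''\ge0$. Then $(U-U(0))^2$ is convex and has finitely many zeros, so it vanishes only at $0$. Hence $U(0)\in\{U_-,U_+\}$, and $S=\{U(0)\}$ is separating in $[-R,R]$. Since $D(K,U(0))=0$, Lemma \ref{L:Theta}(2) gives $0<\Theta<1$ on $S$. Proposition \ref{P:upper} and (P3) give $N(k)=0$.

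Suppose next that the inequality fails and $Z$ is finite. Then some $z_j$ differs from $U(0)$. By Lemma \ref{L:Theta}, $n(k,z_j)\ge1$ for small $k$ and $n(k,z_j)=0$ for large $k$. Theorem \ref{T:count}(3) gives an unstable mode.

Finally, suppose that the inequality fails and $U$ is monotone. By reflection we may take $U'>0$. Then $c_*=\inf\{U(x)\mid U''(x)>0\}$ belongs to $\hZ$, and $c_*<U(0)$. By Lemma \ref{L:Theta}(4) and (5), there are $k_1>0$ and an integer $l\ge1$ with $l-1<\Theta(k_1,c_*)<l$. Choose $b\in(c_*,U(0))$ with $s(b)=1$, so close to $c_*$ that these inequalities hold on $S=\hZ\cap[c_*,b]$.

By Lemma \ref{L:Theta}(3), there is $k_2>k_1$ with $-1<\Theta(k_2,\cdot)<0$ on $\hZ\cap[U_-,b]$. For large $R$, neither $-R$ nor $b$ is a mode for any $k\in[k_1,k_2]$, and $S$ is separating in $[-R,b]$. Proposition \ref{P:upper} gives $\nu_\ep(-R,b)\le-l$ at $k_1$, while Proposition \ref{P:index} gives $\nu_\ep(-R,b)=0$ at $k_2$. By (P2), the flow is unstable.
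\end{proof}

\end{document}
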